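\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\Imm}{\mathrm{Imm}}

\title{Pencils, projective spaces and minimal Korn inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N(d)$ be the least number of scalar measurements of $\nabla u$ that control its $L^2$-norm for all $u\in C_c^\infty(\R^d,\R^d)$. Cassese identified $N(d)$ with the least target dimension of a nonsingular bilinear map and deduced that $N(d)=2d(1-o(1))$. The classical constructions of Milgram and Lam give $N(d)\le 2d-1-\alpha(d-1)$, where $\alpha$ is the binary digit sum. We improve this bound by an unbounded amount: for every odd $a\ge3$,
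\[
2d-N(d)\longrightarrow\infty\qquad\text{as } d=2^ka+1\to\infty ,
\]
although $\alpha(d-1)$ stays constant. We also obtain immersions of real projective spaces with the same unbounded gain. In the rectangular case we show that $N(m,d)$ equals its topological lower bound for each $m$ and all large $d$.

The main ingredient is a procedure that turns the vanishing of a topological obstruction into a bilinear map. It uses surplus variables of Milgram's map to compute polynomials of high degree.
\end{abstract}

\section{Introduction}

For $u\in C_c^\infty(\R^d,\R^d)$, Korn's first inequality reads
\[
\|\nabla u\|_{L^2(\R^d)}\lesssim\|\nabla u+\nabla u^{T}\|_{L^2(\R^d)} .
\]
Thus $d(d+1)/2$ linear combinations of the derivatives of $u$ control all of them. Chipot \cite{Chipot} asked how far this number can be lowered.

\begin{definition}
$N(m,d)$ is the least $K$ for which there are linear functionals $\ell_1,\dots,\ell_K$ such that
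\[
\|\nabla u\|_{L^2(\R^m)}^2\lesssim\sum_{i=1}^K\|\ell_i(\nabla u)\|_{L^2(\R^m)}^2
\qquad\text{for all }u\in C_c^\infty(\R^m,\R^d).
\]
We write $N(d)=N(d,d)$.
\end{definition}

A bilinear map $F$ is \emph{nonsingular} if $F(x,y)=0$ forces $x=0$ or $y=0$. Let $\Imm(n)$ be the least dimension of a Euclidean space in which $\R P^n$ immerses. We start from the following results.

\begin{theorem}[Cassese \cite{Cassese}]\label{thm:cassese}\leavevmode
\begin{enumerate}
\item $N(m,d)$ is the least $K$ for which there is a nonsingular bilinear map $\R^m\times\R^d\to\R^K$.
\item For $d>8$ one has $\Imm(d-1)+1\le N(d)\le 2d-2$. Hence $N(d)=2d-O(\log d)$.
\item $N(d)=2d-2$ if $d=2^k+1$.
\item $N(d)$ does not change if $L^2$ is replaced by $L^p$ with $1<p<\infty$.
\end{enumerate}
\end{theorem}

What remains to be understood is the saving $2d-N(d)$. By (1), the bilinear maps of Milgram \cite{Milgram} and Lam \cite{Lam1} give
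\begin{equation}\label{eq:milgram}
N(d)\le 2d-1-\alpha(d-1).
\end{equation}
Variants using quaternions and octonions gain a bounded amount in certain congruence classes. Dom\'inguez and Lam \cite{DL} survey the subject and add new maps of small size. To our knowledge, every earlier construction saves only a bounded number of measurements when $\alpha(d-1)$ is bounded. For $d=3\cdot2^k+1$, for instance, \eqref{eq:milgram} gives $2d-3$. Our main result removes this limitation.

\begin{theorem}\label{thm:main}
Let $a\ge3$ be odd and let $t\in\mathbb N$. There is $k_0=k_0(a,t)$ such that
\[
N(d)\le 2d-t\qquad\text{for all } d=2^ka+1,\ k\ge k_0 .
\]
\end{theorem}

The family in Theorem \ref{thm:cassese}(3) is therefore the only exception of its kind.

\begin{corollary}
For odd $a$ and $d=2^ka+1$,
\[
\lim_{k\to\infty}\bigl(2d-N(d)\bigr)=\begin{cases}2&\text{if }a=1,\\ \infty&\text{if }a\ge3.\end{cases}
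\]
In particular, $2d-N(d)$ is not bounded by any function of $\alpha(d-1)$. The same holds for the $L^p$ inequality, $1<p<\infty$.
\end{corollary}

By Theorem \ref{thm:cassese}(2), such a statement requires correspondingly efficient immersions. We have not found these in the literature either (Davis \cite{Table} tabulates the known ones). We prove that they exist, uniformly in $a$.

\begin{theorem}\label{thm:imm}
For every $t$ there is $k_1$ such that $\Imm(n)\le 2n-t$ whenever $n$ is divisible by $2^{k_1}$ and is not a power of two.
\end{theorem}

A simple case of the method settles the comparison with topology for elongated rectangles. Let $\Gamma(m,d)$ be the least $K$ such that $d$ copies of the Hopf line bundle over $\R P^{m-1}$ embed in the trivial bundle of rank $K$. Computing $\Gamma$ is the generalised vector field problem. One always has $N(m,d)\ge\Gamma(m,d)$; the two problems are compared in \cite{Lam2}.

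\begin{theorem}\label{thm:rect}
For every $m$ there is $d_0$ such that $N(m,d)=\Gamma(m,d)$ for all $d\ge d_0$. In particular, $N(m,d)-d$ is eventually periodic in $d$.
\end{theorem}

We obtain no rate of growth in Theorem \ref{thm:main}. We also do not settle the question, recalled in \cite{Cassese}, whether $N(d)=\Imm(d-1)+1$ for all large $d$.

\subsection{Notation}
$\cP_n$ is the space of real polynomials of degree at most $n$, with the Euclidean norm $|\cdot|$ of the coefficients. Its projective space is $P^n$. On a product of two projective spaces, $\xi$ and $\eta$ are the two Hopf line bundles and $\lambda=\xi\otimes\eta$. Sections of $K\lambda$ are $\R^K$-valued maps on a product of spheres that are odd in each variable. Bilinear maps are examples.

A \emph{pencil} is a family of linear maps
\[
L(p,q)(x,y)=A(p)y+B(q)x
\]
with $A$ linear in $p$ and $B$ linear in $q$. It is thus bilinear in $(p,x)$ and $(q,y)$. We call it \emph{invertible} if $L(p,q)$ is bijective whenever $p\neq0$ and $q\ne0$.

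\subsection{A roadmap}
Section \ref{sec:alg} provides three algebraic tools. Section \ref{sec:top} shows that the topological obstruction vanishes and proves Theorem \ref{thm:imm}. Section \ref{sec:main} proves Theorem \ref{thm:main} in three steps. We first modify Milgram's map so that it has the desired number of components and vanishes exactly on a product of projective spaces that does not grow with $k$. Near this set it reduces to a fixed model, whose zeros we remove by a continuous perturbation. Finally we use the variables that do not enter the model, whose number grows with $k$, to realise the perturbation bilinearly. Section \ref{sec:rect} treats the rectangular case.

\section{Preliminary results on bilinear maps}\label{sec:alg}

For a power of two $D$, the \emph{$D$-components} $x_c$ of a polynomial $x$ are defined by
$x(z)=\sum_{0\le c<D}z^cx_c(z^D)$.

\begin{definition}
Let $\mu_0(x,y)$ be the scalar product of the coefficient vectors of $x$ and $y$. For $h=2^jm$ with $m$ odd, let $\mu_h(x,y)$ be the coefficient of $w^m$ in $\sum_c x_c(-w)y_c(w)$, where $x_c,y_c$ are the $2^j$-components.
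\end{definition}

We record three consequences of the definition.
\begin{itemize}
\item[(M1)] On $\cP_n\times\cP_n$, at most $1+\sum_j\lfloor n/2^j\rfloor=2n+1-\alpha(n)$ of the forms $\mu_h$ are nonzero, and these have $h\le 2n$.
\item[(M2)] Each product of a coefficient of $x$ and a coefficient of $y$ occurs in exactly one $\mu_h$. For distinct degrees $i,i'$, the relevant $2^j$ is the largest power of two dividing $i-i'$.
\item[(M3)] $\mu_{Dh}(x,y)=\sum_c\mu_h(x_c,y_c)$, where $x_c,y_c$ are the $D$-components.
\end{itemize}

\begin{lemma}\label{lem:pos}
Let $x^1,\dots,x^J$ be polynomials, not all zero, and let $\rho\in\R(z)$ be such that each $y^i=\rho x^i$ is a polynomial. Put $S_h=\sum_i\mu_h(x^i,y^i)$, and let $D$ be a power of two. Then $S_h=0$ for all $h$ not divisible by $D$ if and only if $\rho\in\R(z^D)$. If $S_h=0$ for all $h\ge0$, then $\rho=0$.
\end{lemma}

\begin{proof}
Suppose that $\rho(z)=\rho_j(z^{2^j})$. Then the $2^j$-components satisfy $y^i_c=\rho_jx^i_c$. The numbers $S_{2^jm}$ with $m$ odd are the odd coefficients of the polynomial
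\[
\rho_j(w)\sum_{i,c}x^i_c(-w)\,x^i_c(w).
\]
The sum is even. It is also nonzero, since it equals $\sum|x^i_c(w)|^2$ for imaginary $w$. Hence these coefficients vanish if and only if $\rho_j$ is even, that is, $\rho\in\R(z^{2^{j+1}})$. Induction on $j$ proves the first claim. If all $S_h$ vanish, then $\rho$ is constant and $0=S_0=\rho\sum|x^i|^2$.
\end{proof}

\begin{remark}
The case $J=1$ shows that $(\mu_h)_h$ is nonsingular, which together with (M1) gives \eqref{eq:milgram}. We regard this map as a form of Milgram's construction and claim no novelty for it. We will need the statement for sums.
\end{remark}

The \emph{Sylvester pencil} is
\[
\Lambda(p,q)(x,y)=py-qx\in\cP_{2e-1},\qquad p,q\in\cP_e,\quad x,y\in\cP_{e-1}.
\]
It is singular wherever the resultant of $p$ and $q$ vanishes. The next lemma says that a suitable multiple of it is nevertheless a limit of invertible pencils.

By the theory of Clifford algebras, there are a power of two $s$ and skew $s\times s$ matrices $\gamma=\gamma(p)$ and $\gamma'=\gamma'(q)$, linear in $p,q\in\cP_e$, such that
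\[
\gamma^2=-|p|^2,\qquad\gamma'^2=-|q|^2,\qquad\gamma\gamma'=-\gamma'\gamma .
\]
Let $\chi(w)=\prod_{i=1}^e(w-i)$. Define $H\colon\cP_{e-1}\to\cP_{e-1}$ by $(Hx)(i)=\chi'(i)x(i)$ for $1\le i\le e$.

\begin{lemma}\label{lem:syl}
For every $\varepsilon\ne0$, the pencil
\[
\Lambda_\varepsilon(p,q)(x,y)=py-qx+\varepsilon(\gamma y-\chi\gamma'Hx),\qquad x,y\in\cP_{e-1}^s,
\]
with values in $\cP_{2e-1}^s$, is invertible.
\end{lemma}

\begin{proof}
The dimensions agree, so suppose that $(p+\varepsilon\gamma)y=qx+\varepsilon\chi\gamma'Hx$. Multiply on the left by $x^T\gamma'\gamma(p-\varepsilon\gamma)$. The matrix $\gamma'\gamma(p-\varepsilon\gamma)=p\gamma'\gamma+\varepsilon|p|^2\gamma'$ is skew, so the term $qx$ drops out. We obtain
\[
(p^2+\varepsilon^2|p|^2)\;x^T\gamma'\gamma\, y=\varepsilon|q|^2\chi\;x^T(p\gamma-\varepsilon|p|^2)Hx .
\]
The first factor on the left has no real roots. Hence $x^T\gamma'\gamma y=\chi\psi$ with $\deg\psi\le e-2$. Dividing by $\chi$ and evaluating at $i$ gives
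\[
(p(i)^2+\varepsilon^2|p|^2)\,\frac{\psi(i)}{\chi'(i)}=-\varepsilon^2|p|^2|q|^2|x(i)|^2 .
\]
By Lagrange interpolation, $\sum_i\psi(i)/\chi'(i)=0$. So $x(i)=0$ for all $i$. Thus $x=0$, and then $y=0$.
\end{proof}

Now let $\Lambda_*$ be any invertible pencil. Let $\mathcal R$ be the polynomial ring in the coordinates of $p$ and $q$ and in symbols for the entries of $\Lambda_*^{-1}$. Give the coordinates of $p$ and $q$ the bidegrees $(1,0)$ and $(0,1)$. An entry of $\Lambda_*^{-1}$ has bidegree $(-1,0)$ if its row produces a coordinate of $y$, and $(0,-1)$ if its row produces a coordinate of $x$. The \emph{order} of an element of $\mathcal R$ is its degree in these entries.

\begin{lemma}\label{lem:chain}
Given $o,\ell\in\mathbb N$, there are $J\in\mathbb N$ and pencils $C_{ji}$, $1\le i<j\le J+1$, with the following property. For every $f\in\mathcal R^\ell$ of bidegree $(1,1)$ and order at most $o$, and every $\delta\ne0$, there are bilinear maps $b_j(p,q)$ such that the solution of
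\begin{equation}\label{eq:chain}
\Lambda_*v^j=b_j+\delta\sum_{i<j}C_{ji}v^i\qquad(1\le j\le J)
\end{equation}
satisfies
\[
b_{J+1}+\delta\sum_{i\le J}C_{J+1,i}v^i=f .
\]
Each $v^j$ is given by elements of $\mathcal R$ of order at most $o$. Its $x$-part has bidegree $(1,0)$ and its $y$-part has bidegree $(0,1)$. The data $J$ and $C_{ji}$ depend only on $o$, $\ell$ and the dimensions involved.
\end{lemma}

We call \eqref{eq:chain} a \emph{chain} of $J$ blocks, with inputs $b_j$, couplings $C_{ji}$ and output $f$.

\begin{proof}
There are finitely many monomials of bidegree $(1,1)$ and order at most $o$. We use separate blocks for each monomial and each coordinate of $f$, and add the outputs.

Such a monomial is $p_iq_j$ times $o'\le o$ factors of the form $l\,g$. Here $g$ is an entry of $\Lambda_*^{-1}$, and $l$ is a coordinate of $p$ if $g$ lies in a $y$-row and a coordinate of $q$ if $g$ lies in an $x$-row. Suppose that a scalar $f'$ has already been produced. Take a new block whose right-hand side is $f'$ times the appropriate unit vector. One coordinate of its solution is $gf'$, and multiplying this coordinate by $l$ is a pencil.

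Thus $o'$ successive blocks turn the input $p_iq_j$ into $\delta^{o'}$ times the monomial. The factor $\delta^{-o'}$ and the coefficient of the monomial are absorbed into the input.
\end{proof}

\begin{remark}
This is the familiar device of trading degree for matrix size, used for example by Atiyah and Bott \cite{AB} in their proof of periodicity.
\end{remark}

\section{The obstruction and immersions of projective spaces}\label{sec:top}

Let $\beta$ be a virtual vector bundle of rank $-t$ over a space $B$. We write $\Omega(B;\beta)$ for the bordism group of closed $t$-manifolds $Z$ equipped with a map $f\colon Z\to B$ and a stable trivialisation of $TZ\oplus f^*\beta$. It is $\pi_0$ of the Thom spectrum $B^\beta$, and $(t+1)$-connected maps induce isomorphisms on it.

Consider a section of a bundle $E$ over a manifold $P$ whose zero set is compact and avoids $\partial P$. The zeros of a transverse approximation define a class $\omega\in\Omega(P;E-TP)$. This class comes from any neighbourhood of the zero set. It is invariant under homotopies whose zeros stay in a compact subset of the interior.

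Cutting $Z$ with a generic section of a line bundle $\lambda$ defines a natural map $\Omega(B;\beta)\to\Omega(B;\beta+\lambda)$. It is induced by the zero section $B^\beta\to B^{\beta+\lambda}$, and it sends the class of $E$ to that of $E\oplus\lambda$.

We will use two published theorems.

\begin{theorem}[{Koschorke \cite[\S3]{Koschorke}; see also \cite[Part II, \S4]{CJ}}]\label{thm:kos}
Let $P$ be a compact manifold and $E$ a vector bundle with $\dim P<2\operatorname{rank}E-2$. Suppose that a section of $E$ has no zeros on $\partial P$ and has $\omega=0$. Then there is a nowhere vanishing section with the same boundary values.
\end{theorem}

\begin{theorem}[Lin \cite{Lin}]\label{thm:lin}
Let $P_{-j}$ be the Thom spectrum of $-j\xi$ over $\R P^\infty$. The inverse limit of the groups $\pi_{-1}P_{-j}$, under the maps induced by the zero sections, is the group of $2$-adic integers. Its generator maps to the bottom cell of $P_{-1}$.
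\end{theorem}

Let $\omega_t(n)$ be the class of the bundle $(2n-t)\lambda$ over $P^n\times P^n$. It lies in $\Omega(P^n\times P^n;\beta_t)$, where
\[
\beta_t=(2n-t)\lambda-(n+1)\xi-(n+1)\eta+2 .
\]

\begin{proposition}\label{prop:vanish}
For every even $t\ge2$ there is $k_1$ such that $\omega_t(n)=0$ whenever $n$ is divisible by $2^{k_1}$ and is not a power of two.
\end{proposition}

\begin{proof}
For $j\ge1$ the group $\pi_{-1}P_{-j}$ is finite, because $H_{-1}(P_{-j};\mathbb Q)=0$. Hence for some $\ell>t$ the image of
\begin{equation}\label{eq:tower}
\pi_{-1}P_{-\ell-1}\longrightarrow\pi_{-1}P_{-t-1}
\end{equation}
equals the image of the inverse limit. By Theorem \ref{thm:lin}, this is a cyclic group whose generator $\iota$ is nonzero in mod $2$ homology. Choose $k_1\ge\ell$ such that $2^{k_1}\xi$ is trivial over $P^{\ell+1}$.

\emph{Splitting the class.} We have $\alpha(n-1)\ge\ell$. So (M1) and Lemma \ref{lem:pos} give a nonsingular bilinear map $\cP_{n-1}\times\cP_{n-1}\to\R^{2n-\ell-1}$. Apply it to $x,y\in\cP_n$ with their coefficients of $z^n$ deleted, and append the product of the two deleted coefficients. The resulting section of $(2n-\ell)\lambda$ vanishes exactly on the disjoint union
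\[
\bigl(P^{n-1}\times\{z^n\}\bigr)\ \sqcup\ \bigl(\{z^n\}\times P^{n-1}\bigr).
\]
Let $i_1,i_2$ be the two inclusions of $P^{n-1}$. Then $\omega_\ell(n)$ is the sum of two classes in the images of $i_{1*}$ and $i_{2*}$. Both inclusions pull $\beta_\ell$ back to $(n-\ell-1)\xi-(n-1)$.

We may replace $P^{n-1}$ by $P^{\ell+1}$, where $n\xi$ is trivial. The two classes then lie in $\pi_{-1}P_{-\ell-1}$, and cutting with $\ell-t$ sections of $\lambda$ becomes the map \eqref{eq:tower}. Therefore
\[
\omega_t(n)=m_1\,i_{1*}\iota+m_2\,i_{2*}\iota\qquad\text{for some }m_1,m_2\in\mathbb Z .
\]

\emph{The coefficients are even.} In mod $2$ homology, $\omega_t(n)$ is Poincar\'e dual to $(w_1\xi+w_1\eta)^{2n-t}$. Pairing with $(w_1\xi)^t$ and with $(w_1\eta)^t$ gives
\[
m_1\equiv m_2\equiv\binom{2n-t}{n}\pmod 2 .
\]
Since $t\le2^{k_1}$ and $n$ is not a power of two, $n$ and $n-t$ have the same leading binary digit. The binomial coefficient is therefore even.

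\emph{The summands have order at most two.} Move the point $z^n$ in the second factor once around a projective line. This is a homotopy from $i_1$ to itself, along which $\eta$ changes sign. Its monodromy on $i_1^*\beta_t$ is $-1$ on $(2n-t)\xi$, $-1$ on a trivial bundle of rank $n+1$, and the identity on the other terms.

The first automorphism is homotopic to the identity, since $2n-t$ is even. The second is homotopic to a reflection, since $n+1$ is odd, and a reflection negates bordism classes. Thus $i_{1*}\iota=-i_{1*}\iota$. The same holds for $i_2$, so $\omega_t(n)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:imm}]
We may take $t$ even. By Proposition \ref{prop:vanish} and Theorem \ref{thm:kos}, the bundle $(2n-t)\lambda$ has a nowhere vanishing section. This section induces an axial map $P^n\times P^n\to P^{2n-t-1}$, that is, a map that is homotopically nontrivial on each factor. By Adem, Gitler and James \cite{AGJ}, an axial map $P^n\times P^n\to P^K$ with $K>n$ yields an immersion of $P^n$ in $\R^K$.
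\end{proof}

\begin{remark}
The idea of using this stable Euler class to bound the immersion dimension from above is not new; see \cite{Gonzalez}.
\end{remark}

\section{Korn's first inequality and the quantity $N(d)$}\label{sec:main}

We now prove Theorem \ref{thm:main}. Fix an odd $a\ge3$ and an even $t\ge2$, and put $e=2^ta$. Then $\alpha(e-1)\ge t$ and $e\ge t+2$. Let $s$ be as in Lemma \ref{lem:syl}. By Theorem \ref{thm:cassese}(1), it suffices to prove the following.

\begin{proposition}\label{prop:main}
If $D$ is a sufficiently large power of two and $n=De$, there is a nonsingular bilinear map $\cP_n\times\cP_n\to\R^{2n-t}$.
\end{proposition}

\subsection{Reduction to a fixed model}

Write the $D$-components of $x$ and $y$ as $p,x_1,\dots,x_{D-1}$ and $q,y_1,\dots,y_{D-1}$. Thus $p,q\in\cP_e$ and
\[
v_c=(x_c,y_c)\in V:=\cP_{e-1}^2,\qquad v=(v_1,\dots,v_{D-1}).
\]
The equation $v=0$ defines $M=P^e\times P^e\subset P^n\times P^n$.

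We group the forms $\mu_h$ with $D\nmid h$ by the residue $c$ of $h$ modulo $D$. The definition of $\mu_h$ gives
\begin{equation}\label{eq:rows}
\sum_{i=0}^{2e-1}\mu_{c+Di}(x,y)\,w^i=\Lambda(p,q)v_c+Q_c(v),\qquad 1\le c<D,
\end{equation}
where $Q_c$ is bilinear in $(x_b)_{b\ge1}$ and $(y_b)_{b\ge1}$. Indeed, for $D\nmid h$, the number $\mu_h(p(z^D),y)$ is the coefficient of $z^h$ in $p(z^D)y(z)$. Likewise, $\mu_h(x,q(z^D))$ is minus the coefficient of $z^h$ in $q(z^D)x(z)$.

By (M1), the nonzero forms $\mu_h$ on $\cP_{e-1}\times\cP_{e-1}$, padded with zeros, give a map $\phi\colon V\to\R^{2e-t}$. For any collection of components $v_c$, we write $\Phi$ for the sum of the $\phi(v_c)$. Given a pencil $L$ on $V^{D-1}$ with values in $\cP_{2e-1}^{D-1}$, put
\[
F_L(x,y)=\bigl(L(p,q)v+Q(v),\ \Phi(v)\bigr).
\]
This map is bilinear, has $2e(D-1)+2e-t=2n-t$ components, and vanishes on $M$.

\begin{definition}
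The pencil $L$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] The zero set of $F_L$ in $P^n\times P^n$ is $M$.
\item[(A2)] For $p,q\ne0$, the equations $L(p,q)v=0$ and $\Phi(v)=0$ imply $v=0$.
\end{itemize}
\end{definition}

Near $M$ we always normalise $|p|=|q|=1$.

\begin{lemma}\label{lem:open}
The pencil $\Lambda^{\oplus(D-1)}$ is admissible, and the set of admissible pencils is open.
\end{lemma}

\begin{proof}
If the expressions \eqref{eq:rows} vanish, Lemma \ref{lem:pos} gives $y=\rho(z^D)x$ with $\rho\neq0$. So $y_c=\rho x_c$ for all $c$. By the same lemma, $\Phi(v)=0$ then forces $v=0$. This proves (A1). For (A2), argue in the same way with $\rho=q/p$.

Condition (A2) is open by compactness. Suppose that $L_i\to L$ with $L$ admissible, and that each $F_{L_i}$ has a zero with $v\ne0$. These zeros approach $M$. Divide the two groups of equations by $|v|$ and $|v|^2$ respectively. A subsequential limit contradicts (A2) for $L$.
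\end{proof}

Write $D=sD'$. We call the $s-1$ indices $c$ divisible by $D'$ the \emph{core}, and collect their variables in $v^0\in V^{s-1}$. The remaining variables, denoted $v'$, are divided into $D'-1$ \emph{blocks} $v^j\in V^s$. We divide the rows \eqref{eq:rows} in the same way. The core can be perturbed by an amount that does not depend on $D$.

\begin{lemma}\label{lem:core}
If a pencil $\Lambda'$ on $V^{s-1}$ is close enough to $\Lambda^{\oplus(s-1)}$, then $\Lambda'\oplus\Lambda^{\oplus(D-s)}$ is admissible for every power of two $D'$.
\end{lemma}

\begin{proof}
Fix a power of two $D_0>se$. By Lemma \ref{lem:open}, we may assume the conclusion for $D'=D_0$.

Let $(x,y)$ be a zero for an arbitrary $D'$. The forms $\mu_h$ with $D'\nmid h$ have not been perturbed, so $y=\rho(z^{D'})x$. Hence the $D'$-components $X_b,Y_b$ satisfy $Y_b=\rho X_b$. Here $X_0,Y_0\in\cP_{se}$, and $X_b,Y_b\in\cP_{se-1}$ for $b\ge1$. The variables $p,q,v^0$ are the $s$-components of $X_0$ and $Y_0$. By (M3), the remaining equations take the form
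\[
\Psi_0(X_0,Y_0)+\sum_{b\ge1}\Psi(X_b,Y_b)=0,
\]
with bilinear maps $\Psi_0,\Psi$ that do not depend on $D'$.

An orthogonal transformation in the index $b\ge1$ preserves this equation and the relations $Y_b=\rho X_b$. Since $\dim\cP_{se-1}=se$, we can thereby arrange that $X_b=Y_b=0$ for $b>se$. By Lemma \ref{lem:pos}, the polynomials $\sum z^bX_b(z^{D_0})$ and $\sum z^bY_b(z^{D_0})$ then form a zero of the system with $D'=D_0$. Hence $v=0$, which proves (A1).

For (A2), an orthogonal transformation of the components of $v'$ leaves at most $\dim V=2e$ of them nonzero. This again reduces the claim to $D'=D_0$.
\end{proof}

Put $r=2e(s-1)=\dim V^{s-1}$. For $p,q,\kappa\neq0$, the linear map $\Lambda'\mapsto\Lambda'(p,q)\kappa$ is onto $\R^r$. By parametric transversality, we can therefore fix $\Lambda'$ as in Lemma \ref{lem:core} such that
\begin{equation}\label{eq:generic}
\mathcal K=\{(p,q,\kappa):|p|=|q|=|\kappa|=1,\ \Lambda'(p,q)\kappa=0\}
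\quad\text{has dimension at most }2e-1 .
\end{equation}
The \emph{model} is the map
\[
G(v^0)=\bigl(\Lambda'(p,q)v^0,\ \Phi(v^0)\bigr).
\]
It is a fibre-preserving map between bundles over $M$, from $\cN=(s-1)e(\xi\oplus\eta)$ to $\cE=(r+2e-t)\lambda$. It does not depend on $D$. By (A2), it vanishes only for $v^0=0$, and by homogeneity it is proper. Viewed as a section over the total space of $\cN$, it defines a class $\omega(G)\in\Omega(M;\cE-\cN-TM)$.

For each $D$, Lemmas \ref{lem:open} and \ref{lem:core} allow us to choose $\varepsilon=\varepsilon(D)>0$ such that
\begin{equation}\label{eq:L}
L=\Lambda'\oplus\Lambda_\varepsilon^{\oplus(D'-1)}\quad\text{is admissible.}
\end{equation}

\begin{lemma}\label{lem:omega}
$\omega(G)=0$.
\end{lemma}

\begin{proof}
Take $D$ so large that $\omega_t(n)=0$, as Proposition \ref{prop:vanish} permits. By (A1), $\omega_t(n)$ can be computed from $F_L$ near $M$.

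Multiply the terms $Q(v)$ and $\Phi(v')$ by a parameter running from $1$ to $0$. In a small neighbourhood of $M$ this creates no new zeros. Indeed, by Lemma \ref{lem:syl} the block rows give $v'=O(|v|^2)$ at any zero. A sequence of zeros approaching $M$ with $v\neq0$ would therefore yield, after division by $|v|$, a zero of $G$ with $|v^0|=1$.

The homotopy ends at the product of $G$ with the bundle isomorphism $\Lambda_\varepsilon^{\oplus(D'-1)}$. Thus $\omega_t(n)$ is the image of $\omega(G)$ under the inclusion $M\subset P^n\times P^n$. This inclusion is $e$-connected, so it induces an isomorphism on the bordism group.
\end{proof}

\subsection{Removing the zeros of the model}

\begin{lemma}\label{lem:section}
There is a continuous section of $\cE$ whose image is disjoint from $G(\cN)$.
\end{lemma}

\begin{proof}
\emph{Step 1: $G$ is an embedding outside a small set.}
Let $\Phi(\kappa,u)=\Phi(\kappa+u)-\Phi(\kappa)-\Phi(u)$. Let $\Sigma\subset\cN$ be the set of points $u$, lying over $(p,q)$, such that
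\[
\Phi(\kappa,u)+\tau\Phi(\kappa)=0\qquad\text{for some }(p,q,\kappa)\in\mathcal K\text{ and some }\tau\in\R .
\]
For $\tau=0$ this says that $G$ is not an immersion at $u$. For $\tau\ne0$ it says that $G(u+\tau\kappa)=G(u)$. Hence $G^{-1}(G(\Sigma))=\Sigma$. The set $\Sigma$ is semialgebraic. It is closed, because $|\Phi(\kappa)|$ is bounded below on $\mathcal K$.

Since $\phi$ is nonsingular on $\cP_{e-1}\times\cP_{e-1}$, the linear map $\Phi(\kappa,\cdot)$ has rank at least $e$. By \eqref{eq:generic},
\[
\dim\Sigma\le(2e-1)+1+(r-e)=r+e .
\]
So $\Sigma$ has codimension at least $e$ in $\cN$.

The map $G$ embeds $\cN\setminus\Sigma$ properly in $\cE\setminus G(\Sigma)$. Let $\nu$ be its normal bundle, taken inside the fibres of $\cE$. It has rank $2e-t$. For sufficiently short $\zeta\in\nu_u$, the points $G(u)-\zeta$ form a tubular neighbourhood, which meets $G(\cN)$ only where $\zeta=0$.

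\emph{Step 2: a null-bordism.}
We have $\dim G(\Sigma)\le r+e<\operatorname{rank}\cE$. So a generic smooth section $b$ of $\cE$ misses $G(\Sigma)$ and meets $G(\cN)$ transversally, over a closed $t$-manifold $Z\subset M$. Near $Z$ we can write
\[
b=G(\sigma)-\zeta,
\]
where $\sigma$ is a section of $\cN\setminus\Sigma$ and $\zeta$ is a section of $\sigma^*\nu$ with zero set $Z$.

By properness, $\omega(G)$ is represented by the zeros of $G-b$. To first order along them, $G-b$ is the direct sum of $\zeta$ and the fibrewise derivative of $G$. Thus $Z$, with the normal data given by $\zeta$, represents $\omega(G)$.

By Lemma \ref{lem:omega}, $Z$ has a null-bordism $Y\to M$. Lift it to $\cN$ so that it agrees with $\sigma$ near $\partial Y$. Since $\dim Y=t+1<e$, general position lets us assume that $Y$ is embedded in $M$ and that the lift misses $\Sigma$.

\emph{Step 3: moving $b$ into the tube along $Y$.}
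Use the lift to extend $\sigma$ to a neighbourhood of $Y$. Extend $\zeta$ to a short section with no further zeros near $Y$; this is possible because $t+1<2e-t$. Put $b'=G(\sigma)-\zeta$. The sections $b$ and $b'$ agree near $Z$, and both miss $G(\cN)$ over $Y\setminus Z$.

In each fibre, $G(\cN)$ has codimension at least $2e-t>t+2$. Hence a generic homotopy from $b$ to $b'$ over $Y$, stationary near $Z$, also misses $G(\cN)$ over $Y\setminus Z$. As $G(\cN)$ is closed, this homotopy extends to a neighbourhood of $Y$ without creating intersections. Cutting it off, we may assume that $b=G(\sigma)-\zeta$ on a compact neighbourhood $O$ of $Y$ with smooth boundary, and that $b$ still meets $G(\cN)$ only over $Z$.

\emph{Step 4.}
The zero set of $\zeta$ is null-bordant in $O$ by means of $Y$, and $\dim O=2e<2(2e-t)-2$. Theorem \ref{thm:kos} gives a nowhere vanishing section $\zeta'$ of $\sigma^*\nu$ over $O$ that equals $\zeta$ on $\partial O$. After rescaling in the interior, we may assume that $\zeta'$ is short. The required section is $G(\sigma)-\zeta'$ on $O$ and $b$ outside $O$.
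\end{proof}

\begin{remark}
The argument is a fibrewise version of the disjunction technique of Hatcher and Quinn \cite{HQ}.
\end{remark}

\subsection{Return to bilinear maps}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The section of Lemma \ref{lem:section} is a map $S^e\times S^e\to\R^r\times\R^{2e-t}$ that is odd in each variable. Approximate it by a polynomial, take the part that is odd in each variable, and homogenise. This gives a polynomial map $(h_1,h_2)$ of some bidegree $(2m+1,2m+1)$ that still misses $G(\cN)$. It does not depend on $D$.

We will apply Lemma \ref{lem:chain} with $\Lambda_*=\Lambda_\varepsilon$. Let $U\in\mathcal R$ be the sum of the squares of the entries in the $x$-rows of $\Lambda_*^{-1}$, multiplied by the corresponding sum for the $y$-rows. It has bidegree $(-2,-2)$ and order $4$, and its values are positive. Put
\[
f_1=U^mh_1,\qquad f_2=U^{2m}|p|^{2m}|q|^{2m}h_2 .
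\]
These have bidegree $(1,1)$ and orders at most $4m$ and $8m$. The two components of $G$ are homogeneous of degrees $1$ and $2$. Therefore, for $|p|=|q|=1$, whatever the value of $\varepsilon$,
\begin{equation}\label{eq:miss}
G(v^0)\neq(\tau f_1,\tau^2f_2)\qquad\text{for all }\tau\ge0\text{ and }v^0\text{ with }(\tau,v^0)\ne(0,0).
\end{equation}

\emph{Step 1: placing two chains.}
Lemma \ref{lem:chain} provides a \emph{first} chain of $J_1$ blocks for outputs in $\R^r$ of order at most $4m$. It also provides a \emph{second} chain of $J_2$ blocks for outputs in $\R^{2e-t}$ of order at most $8m$. The numbers $J_1$ and $J_2$ do not depend on $D$.

Assign any $J_1$ of our blocks to the first chain. By (M2), the products of variables from the core and the first chain occur in at most $(se(J_1+1))^2$ scalar rows of $Q$. So for all large $D$ we can assign $J_2$ further blocks to the second chain in such a way that
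\begin{equation}\label{eq:sep}
Q^j(v)=0\quad\text{if $j$ is in the second chain and $v$ is supported in the core and the first chain.}
\end{equation}
Here $Q^j$ denotes the rows of $Q$ belonging to block $j$. Fix such a $D$, and then fix $\varepsilon$ as in \eqref{eq:L}.

Let $Cv'$ collect the couplings of both chains, placed as follows. Internal couplings go in the rows of their blocks. The output of the first chain goes in the core rows. The output of the second chain goes in the last $2e-t$ rows.

\emph{Step 2: for small $\delta>0$, the zero set of $F_L-\delta Cv'$ is $M$.}
Otherwise there are zeros with $v\ne0$ along a sequence $\delta\to0$. By (A1) they approach $M$. The linear part of the block rows is triangular with diagonal $\Lambda_\varepsilon$, so these rows give $v'=O(|v|^2)$. Divide the core rows by $|v|$ and the last rows by $|v|^2$. A subsequential limit is a zero of $G$ with $|v^0|=1$, which is impossible. Fix such a $\delta$.

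\emph{Step 3: choosing the inputs.}
Choose inputs $b^{(1)}(p,q)$ for the first chain so that its output is $f_1$, and let $\bar v^j$ be its solution. By Lemma \ref{lem:chain},
\[
\Pi=\sum_{j\text{ in the first chain}}\Phi(\bar v^j)
\]
has bidegree $(1,1)$ and order at most $8m$. So we can choose inputs $b^{(2)}(p,q)$ for the second chain with output $f_2+\Pi$. We write $\bar v^j$ for the solution of this chain as well. Place the inputs in the same rows as the corresponding couplings, and define
\[
F_\tau=F_L-\delta Cv'-\tau b^{(1)}-\tau^2b^{(2)} .
\]
This is a bilinear map $\cP_n\times\cP_n\to\R^{2n-t}$.

\emph{Step 4: $F_\tau$ is nonsingular for small $\tau>0$.}
Otherwise there are zeros along a sequence $\tau\to0$, and by Step 2 they approach $M$. Put $\Delta=|v|+\tau$. Passing to a subsequence, we may assume that $(p,q)$ converges and that
\[
(v/\Delta,\ \tau/\Delta)\to(v_*,\tau_*),\qquad|v_*|+\tau_*=1 .
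\]

Divide the block rows by $\Delta$. In the limit, $v_*^j=\tau_*\bar v^j$ for the blocks of the first chain, and $v_*^j=0$ for all other blocks. In particular $(\tau_*,v_*^0)\ne(0,0)$.

By \eqref{eq:sep}, $Q^j(v)/\Delta^2\to Q^j(v_*)=0$ for the blocks of the second chain. Dividing their rows by $\Delta^2$ therefore gives $v^j/\Delta^2\to\tau_*^2\bar v^j$ for these blocks.

Finally, divide the core rows by $\Delta$ and the last rows by $\Delta^2$. In the limit,
\[
\Lambda'v_*^0=\tau_*f_1,\qquad\Phi(v_*^0)+\tau_*^2\Pi=\tau_*^2(f_2+\Pi).
\]
Thus $G(v_*^0)=(\tau_*f_1,\tau_*^2f_2)$, contradicting \eqref{eq:miss}.
\end{proof}

\begin{remark}
The form of $d$ in Theorem \ref{thm:main} matters. Davis \cite{Davis} proved that $\R P^{2(m+\alpha(m)-1)}$ does not immerse in $\R^{4m-2\alpha(m)}$. For $d=3\cdot2^k+1$ with $k\geq2$, this gives $N(d+2)\ge2d-4$. So the conclusion of the theorem fails at $d+2$, and $N(d+2)-N(d)\to\infty$.
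\end{remark}

\section{The rectangular case: $N(m,d)$}\label{sec:rect}

When $m$ is fixed, invertible pencils come directly from Clifford modules, and only Lemma \ref{lem:chain} is needed.

\begin{proof}[Proof of Theorem \ref{thm:rect}]
An embedding of $d\xi$ in the trivial bundle of rank $K$ over $\R P^{m-1}$ is the same as an odd continuous map from $S^{m-1}$ to the injective $K\times d$ matrices. A nonsingular bilinear map provides one, so $N(m,d)\ge\Gamma(m,d)$.

Choose $s\times s$ matrices $\gamma(p)$, linear in $p\in\R^m$, with $\gamma(p)^2=-|p|^2$. Then $s\xi$ is trivial. Stably trivial bundles of rank at least $m$ over $\R P^{m-1}$ are trivial. Hence for $d\ge m$, the number $\Gamma(m,d)-d$ is the least rank of a bundle stably equivalent to $-d\xi$. It therefore depends only on $d$ modulo $s$.

Fix $d_1\ge m$ in a given residue class and put $K_1=\Gamma(m,d_1)$. Approximating an embedding, we find a $K_1\times d_1$ matrix $h(p)$ of homogeneous polynomials of odd degree $2l+1$ that is injective for all $p\ne0$.

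Apply Lemma \ref{lem:chain} with $\delta=1$, with $q\in\R^{d_1}$, and with the pencil $\Lambda_*y=\gamma(p)y$, which has no $x$-variables. The entries of $\gamma(p)^{-1}=-\gamma(p)/|p|^2$ span the functions $p_i/|p|^2$. So $h(p)q/|p|^{2l}$ is represented by an element of $\mathcal R^{K_1}$ of bidegree $(1,1)$. It is thus the output of a chain, say with $J$ blocks.

The equations of this chain, together with its output, form a bilinear map
\[
\R^m\times(\R^{d_1}\oplus\R^{Js})\longrightarrow\R^{Js}\oplus\R^{K_1}.
\]
If it vanishes and $p\ne0$, then $h(p)q=0$. Hence $q=0$, and then every block vanishes. So the map is nonsingular.

Adding uncoupled blocks $\gamma(p)y$, we get $N(m,d_1+js)\le K_1+js=\Gamma(m,d_1+js)$ for all $j\ge J$. There are only $s$ residue classes, so the theorem follows.
\end{proof}

\section{Conclusion}
Three questions remain open.
\begin{enumerate}
\item How fast does $2d-N(d)$ grow along $d=2^ka+1$? It is $O(k)$ by Theorem \ref{thm:cassese}. Our proof gives no rate, because neither the stabilisation in \eqref{eq:tower} nor the degree of the section in Lemma \ref{lem:section} is quantified.
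\item Can $k_0$ in Theorem \ref{thm:main} be chosen independently of $a$, as $k_1$ can in Theorem \ref{thm:imm}?
\item Does Section \ref{sec:main} extend to $d=2^ka+b$ with $b\ge2$ fixed? More than one $D$-component then has degree $e$, and the zero set of the initial map becomes singular. An extension could prove $N(d)=\Imm(d-1)+1$ for further infinite families.
\end{enumerate}

\end{document}
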